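# The mean square of the Schwarzian derivative of a univalent function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the maximal Schwarzian asymptotic variance of univalent functions lies strictly between 6.14 and 27/4 = 6.75. The best previous bounds were 5.686… and 12.566…. The upper bound comes from an integrated converse to the Ahlfors–Epstein univalence criterion. The lower bound comes from an exact computation for a quartic Julia set. We also bound the mean square of the Schwarzian of a quasi-Fuchsian uniformization, and we determine the optimal constant in a Nehari-type problem of Debnath and Hedenmalm.

## 1. Introduction

Write $dA=dx\,dy/\pi$, $s=1-|z|^2$ and $L(r)=\log\frac1{1-r^2}$. For $f$ holomorphic and univalent in the unit disk $\mathbb D$, put $N=f''/f'$ and $S_f=N'-\frac12N^2$. The Kraus–Nehari theorem gives $s^2|S_f|\le6$. For holomorphic $h$, let
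$$\sigma_2(h)^2=\limsup_{r\to1^-}\frac1{L(r)}\int_{\mathbb D}|h(rz)|^2s^3\,dA .$$
Debnath and Hedenmalm [DH] introduced the *Schwarzian asymptotic variance* $\sigma_2(S_f)^2$, which is an average of $s^4|S_f|^2$. Let $\Sigma_S^2$ be its supremum over all univalent $f$.

### Previous results

The best known estimate is [DH, §6.8]:
$$5.686\ldots\le 6(1-\rho_{\mathbb H})\le\Sigma_S^2\le\frac{36}5+\frac{12}{\sqrt5}=12.566\ldots$$
Here $\rho_{\mathbb H}>0$ is the hyperbolic discrepancy density, so this lower bound is below 6 whatever the value of $\rho_{\mathbb H}$. The lower bound is due to Hedenmalm [H]. The upper bound combines the Grunsky inequalities with the bound of [H] for the asymptotic variance of $\log f'$.

### New results

**Theorem 1.** *We have*
$$6.14<\Sigma_S^2<\frac{27}{4}.$$
*More precisely:*

*(a) There are absolute constants $\eta>0$ and $C$ such that, for every univalent $f$ and $\frac12\le r<1$,*
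$$\int_{\mathbb D}|S_f(rz)|^2s^3\,dA\le\Big(\frac{27}4-\eta\Big)L(r)+C .$$

*(b) If $f(0)=0$ and $1/f$ maps $\mathbb D$ conformally onto the basin of infinity of $P(w)=\frac{256}{27}w(1-w)^3$, then $\sigma_2(S_f)^2>6.14$.*

The ratio between the two bounds drops from about 2.21 to less than 1.1. We do not determine $\Sigma_S^2$ exactly, and $\eta$ is not explicit.

Part (a) follows from a general inequality.

**Theorem 2.** *Let $f$ be univalent in $\mathbb D$. Let $u\in C^\infty(\mathbb D)$ be real, with $u_{z\bar z}>0$ and $u(z)\to+\infty$ as $|z|\to1$. Then*
$$\int_{\mathbb D}\big|\tfrac12S_f+u_z^2-u_{zz}\big|^2e^{-2u}\,dA\le\int_{\mathbb D}u_{z\bar z}^2\,e^{-2u}\,dA .$$

Under suitable boundary conditions on $u$, the pointwise inequality between these integrands is Epstein's sufficient condition for univalence [E], which extends those of Nehari and Ahlfors [A]. Theorem 2 says that this condition is necessary in the mean.

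For quasi-Fuchsian maps, the pointwise constant 36 can be replaced in the mean by Nehari's threshold 4.

**Theorem 3.** *Let $X=\mathbb D/\Gamma$ be a hyperbolic surface of finite area. Let $f$ map $\mathbb D$ conformally onto a component of the domain of discontinuity of a quasi-Fuchsian group $\tilde\Gamma=f\Gamma f^{-1}$. Then the hyperbolic mean of $s^4|S_f|^2$ over $X$ is at most $4$.*

A consequence for volumes of fibred 3-manifolds is given in §5.

Finally, let $\Sigma$ be the class of univalent maps $\psi(z)=z+O(1)$ on $|z|>1$, and let $\mathrm S_4(\psi)=\frac1{30}(S_\psi''-S_\psi^2)$. A problem in [DH, §4.5] asks for the largest $\epsilon_0$ such that every holomorphic $G$ with
$$|G(z)|\le\epsilon_0(2|z|^2+1)(|z|^2-1)^{-4},\qquad |z|>1,$$
equals $\mathrm S_4(\psi)$ for some $\psi\in\Sigma$. An argument of Q. Gu, presented there, gives $\epsilon_0\ge22/45$.

**Theorem 4.** $\epsilon_0=22/45$.

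### Sources of the method

Counting maxima and saddles of a family of potentials and then applying the area formula is the folding method. It originates in OpenAI's proof of Brennan's conjecture [O] and was simplified by Binder, Ivrii, Prause and Smirnov [BIPS], who use the potential $s^k/|f-\xi|$. We use the Möbius-covariant potential $e^{-u}|f'|/|f-\xi|^2$ instead. Its critical-point map is of Ahlfors–Weill type (compare [CO]), and this produces the Schwarzian directly.

Tapering the weight near the boundary follows [H]. Perturbing the weight to gain a strict inequality was suggested, for integral means, in [BIPS]. Polynomial Julia sets were used for lower bounds in related problems in [CJ] and [AIPP].

## 2. Proof of Theorem 2

Let $f$ be univalent, and let $u$ be smooth and real with $u_{z\bar z}>0$. Put
$$k=u_{z\bar z},\qquad b=\tfrac12S_f+u_z^2-u_{zz},\qquad D=k^2-|b|^2,\qquad D^\pm=\max(\pm D,0).$$
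For $\xi\in\mathbb C$ define
$$V_\xi(z)=\frac{e^{-u(z)}|f'(z)|}{|f(z)-\xi|^2},\qquad z\in\mathbb D\setminus f^{-1}(\xi).$$
Let $C_\xi^\pm$ be the set of critical points of $V_\xi$ at which $\pm D>0$.

**Lemma 5.** *(i) For every Borel set $E\subset\mathbb D$,*
$$\int_Ee^{-2u}D^\pm\,dA=\int_{\mathbb C}\ \sum_{z\in C^\pm_\xi\cap E}V_\xi(z)^2\,dA(\xi).$$

*(ii) Suppose that, for almost every $\xi$, we have $V_\xi(z)\to0$ as $|z|\to1$. Then for almost every $\xi$,*
$$\sum_{z\in C_\xi^-}V_\xi(z)^2\le\sum_{z\in C_\xi^+}V_\xi(z)^2 .$$

*Proof.* (i) Put $w=u_z-\frac12N$ and $\ell=\log V_\xi$. Since $w_{\bar z}=k\ne0$, the zero set of $w$ is locally contained in a smooth curve, so it has zero area. We have
$$\ell_z=-w+\frac{f'}{\xi-f}.$$
Hence $z$ is critical for $V_\xi$ exactly when $w(z)\neq0$ and $\xi=\Phi(z)$, where $\Phi=f+f'/w$.

Since $w^2+Nw=u_z^2-\frac14N^2$ and $w_z=u_{zz}-\frac12N'$, we have $w^2+Nw-w_z=b$. Therefore
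$$\Phi_z=\frac{f'b}{w^2},\qquad \Phi_{\bar z}=-\frac{f'k}{w^2},\qquad \operatorname{Jac}\Phi=-\frac{|f'|^2}{|w|^4}D .$$
Also $V_{\Phi(z)}(z)=e^{-u}|w|^2/|f'|$. Thus
$$V_{\Phi(z)}(z)^2\,|\operatorname{Jac}\Phi(z)|=e^{-2u}|D|.$$
The area formula for $\Phi$ on $E\cap\{w\ne0,\ \pm D>0\}$ gives (i).

(ii) At a critical point,
$$\ell_{z\bar z}=-k<0,\qquad \ell_{zz}=-w_z+Nw+w^2=b,$$
so the Hessian determinant of $\ell$ is $4D$. Thus $C_\xi^+$ consists of nondegenerate maxima of $V_\xi$, and $C_\xi^-$ of nondegenerate saddles. By Sard's theorem applied to $\Phi$, there are no other critical points for almost every $\xi$.

Fix such a $\xi$ for which also $V_\xi\to0$ at the boundary. Then
$$U=1/V_\xi=e^u|f-\xi|^2/|f'|$$
is a smooth, proper, nonnegative Morse function on $\mathbb D$. Its critical points are the minima $C_\xi^+$, the saddles $C_\xi^-$, and a nondegenerate minimum at each zero of $f-\xi$. By univalence there is at most one such zero.

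Let $h>0$ be a regular value of $U$ with $K=\{U\le h\}$ nonempty. Since $\log U$ is subharmonic, the interior of every Jordan curve in $K$ lies in $K$. So each component of the compact surface $K$ is a closed disk, and $\chi(K)\ge1$. Morse's formula gives
$$1\le\chi(K)\le\#(C_\xi^+\cap K)+1-\#(C_\xi^-\cap K).$$
Hence $\#(C_\xi^-\cap K)\le\#(C_\xi^+\cap K)$, which also holds if $K$ is empty. Integrating against $2h^{-3}dh$ over $(0,\infty)$ proves (ii). ∎

*Proof of Theorem 2.* We may assume $\int k^2e^{-2u}dA<\infty$. Suppose first that $f$ is univalent in a neighbourhood of $\overline{\mathbb D}$. Then $V_\xi\to0$ at the boundary for every $\xi$ outside the null set $f(\partial\mathbb D)$. By Lemma 5,
$$\int e^{-2u}D^-dA\le\int e^{-2u}D^+dA\le\int e^{-2u}k^2dA<\infty .$$
So $\int e^{-2u}D\,dA\ge0$, which is the assertion. For general $f$, apply this to $f(\rho z)$, let $\rho\to1^-$, and use Fatou's lemma. ∎

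## 3. The upper bound

All implied constants in this section are absolute.

### 3.1. The constant 27/4

Fix $\frac12\le r<1$ and put
$$\delta=1-r^2,\qquad L=L(r),\qquad \tau=\frac{s}{s+\delta},\qquad dm=\frac{dA}{s+\delta}.$$
Integration in the variable $s$ gives
$$m(\mathbb D)=L+O(1),\qquad\int(1-\tau)\,dm\le1,\qquad\int s\,dm\le1. \tag{1}$$

Choose
$$u=-2\log s+\tfrac12\log(s+\delta),$$
so that $e^{-2u}dA=s^4dm$. Then $su_z=(2-\frac12\tau)\bar z$ and $s^2u_{zz}=(2-\frac12\tau^2)\bar z^2$, and
$$2s^2k=|z|^2(4-\tau^2)+s(4-\tau)\in[3,4],$$
$$2s^2b=s^2S_f+\big(4-4\tau+\tfrac32\tau^2\big)\bar z^2 .$$
Define
$$J=J_f=9-\big|s^2S_f+\tfrac32\bar z^2\big|^2 .$$
Since $s^2|S_f|\le6$, these formulas give
$$4e^{-2u}D\,dA=\big(J+O(1-\tau)\big)\,dm. \tag{2}$$
The function $z^2S_f$ has mean zero on circles centred at $0$. Hence, by (1),
$$\int J\,dm=\int\Big(9-\tfrac94|z|^4-s^4|S_f|^2\Big)dm=\frac{27}4L-\int s^4|S_f|^2dm+O(1). \tag{3}$$

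Next, a change of variables gives
$$\int_{\mathbb D}|S_f(rz)|^2s^3dA\le r^{-2}\int_{\{s>\delta\}}|S_f|^2s^3dA\le r^{-2}\Big(\int s^4|S_f|^2dm+36\log2\Big),$$
because $\int_\delta^\infty(\frac1s-\frac1{s+\delta})ds=\log2$. The last bracket is $O(L+1)$, so the factor $r^{-2}$ changes it by only $O(1)$. With (3), we obtain
$$\int_{\mathbb D}|S_f(rz)|^2s^3dA\le\frac{27}4L-\int J\,dm+O(1). \tag{4}$$

Theorem 2, (1) and (2) give $\int J\,dm\ge-O(1)$. This already proves $\Sigma_S^2\le27/4$. For Theorem 1(a) it remains to show that
$$\int J\,dm\ge\eta L-O(1). \tag{5}$$

### 3.2. Strictness

**Lemma 6.** *There is an absolute constant $c>0$ such that $\int J^2dm\ge cL-O(1)$.*

*Proof.* Let $B_a$ be the disk with centre $a$ and radius $\frac12(1-|a|)$. We claim that there are $c_0>0$ and $d_0\in(0,\frac14]$ such that, for all univalent $f$,
$$\int_{B_a}J_f^2\,dA\ge c_0(1-|a|)^2\qquad\text{whenever }1-|a|\le d_0. \tag{6}$$

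Suppose not. Replacing $f(z)$ by $f(e^{i\theta}z)$ replaces $J_f(z)$ by $J_f(e^{i\theta}z)$. So there are univalent $f_n$ and numbers $d_n\to0^+$ with
$$d_n^{-2}\int_{B_{1-d_n}}J_{f_n}^2dA\to0.$$
The functions $d_n^2S_{f_n}(1-d_n\zeta)$ are uniformly bounded on $B=\{|\zeta-1|<\frac12\}$, so a subsequence converges to a holomorphic function $T$. Since $s(1-d_n\zeta)/d_n\to\zeta+\bar\zeta$, Fatou's lemma gives
$$\big|(\zeta+\bar\zeta)^2T(\zeta)+\tfrac32\big|^2=9,\qquad\zeta\in B.$$
Put $T^*(\omega)=\overline{T(\bar\omega)}$. Polarization gives
$$\big((\zeta+\omega)^2T(\zeta)+\tfrac32\big)\big((\zeta+\omega)^2T^*(\omega)+\tfrac32\big)=9,\qquad \zeta,\omega\in B .$$
Fixing $\omega$ shows that $T$ is rational. The identity therefore holds whenever $T(\zeta)$ and $T^*(\omega)$ are finite. Taking $\omega=-\zeta$ with $\zeta$ generic gives $\frac94=9$. This contradiction proves (6).

For each $d=4^{-j}\in[\delta,d_0]$, take $1/d$ equally spaced points $a$ on the circle $|a|=1-d$. All the resulting disks $B_a$ are disjoint, and $s+\delta\le4d$ on those belonging to $d$. By (6), each $j$ contributes at least $c_0/4$ to $\int J^2dm$. There are $L/\log4+O(1)$ such $j$. ∎

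*Proof of (5).* Cauchy's estimates give $S_f^{(j)}=O(s^{-2-j})$ for $j\le2$. Hence
$$|J|+s|J_z|+s^2|J_{zz}|+s^2|J_{z\bar z}|=O(1).$$
Since $s^2k\ge\frac32$, the function $u_\epsilon=u+\epsilon J$ satisfies the hypotheses of Theorem 2 for all $\epsilon>0$ below an absolute constant. Its associated quantities are
$$k_\epsilon=k+\epsilon J_{z\bar z},\qquad b_\epsilon=b-\epsilon(J_{zz}-2u_zJ_z)+\epsilon^2J_z^2 .$$
Thus
$$e^{-2u_\epsilon}D_\epsilon=(1-2\epsilon J)e^{-2u}D+2\epsilon\operatorname{Re}Y+O\Big(\frac{\epsilon^2}{s+\delta}\Big),$$
where
$$Y=e^{-2u}\big(kJ_{z\bar z}+\bar b\,(J_{zz}-2u_zJ_z)\big).$$

Because $S_f$ is holomorphic, $b_{\bar z}=2u_zk-k_z$. Equivalently, $e^{-2u}(\bar b)_z+(e^{-2u}k)_{\bar z}=0$. It follows that
$$Y=\partial_z\big(e^{-2u}\bar bJ_z\big)+\partial_{\bar z}\big(e^{-2u}kJ_z\big).$$
Both expressions in parentheses are $O(s/\delta)$, and $Y=O(1/\delta)$. By Stokes' theorem, $\int_{\mathbb D} Y\,dA=0$.

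Theorem 2 for $u_\epsilon$, together with (1) and (2), now yields
$$0\le\int J\,dm-2\epsilon\int J^2dm+C_1\epsilon^2L+O(1)$$
with $C_1$ absolute. By Lemma 6,
$$\int J\,dm\ge(2c\epsilon-C_1\epsilon^2)L-O(1).$$
Fixing a small $\epsilon$ proves (5). By (4), Theorem 1(a) follows. ∎

## 4. The lower bound

Put $a=27/256$ and $t=a^{-1/3}$. In the coordinate $v=1/w$, the polynomial $P$ becomes
$$p(v)=-\frac{av^4}{(1-v)^3}.$$
Its critical points are $0,1,4$, with local degrees $4,3,2$, and
$$0\mapsto0,\qquad4\mapsto1\mapsto\infty\mapsto\infty .$$
The basin $\Omega$ of $0$ therefore omits $1$, $4$ and $\infty$. By Böttcher's theorem [M, §9], there is a conformal map $f:\mathbb D\to\Omega$ with
$$f(z^4)=p(f(z)),\qquad f(0)=0,\qquad f'(0)=-t. \tag{7}$$
Up to a rotation of the disk, which does not affect $\sigma_2$, this is the map in Theorem 1(b).

We add a negligible term to $z^2S_f$ so that its Taylor coefficients become exactly self-similar. Define
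$$R(v)=\frac1{2v^2}+\frac2{9v(1-v)}+\frac3{16(1-v)^2},$$
$$q(z)=z^2\big(S_f+R(f)f'^2\big)-\frac12=\sum_{n\ge1}q_nz^n .$$
The function $q$ is holomorphic in $\mathbb D$.

**Lemma 7.** *We have $q_{4n}=16q_n$ for all $n\geq 1$.*

*Proof.* Consider the rational quadratic differential $E\,dv^2$ and its pushforward, given by
$$E=S_p+(R\circ p)p'^2-R,\qquad (p_*E)(y)=\sum_{p(v)=y}\frac{E(v)}{p'(v)^2}.$$
We first show that $p_*E=0$.

For a quadratic differential with at most a double pole at a point, call the coefficient of $(d\zeta/\zeta)^2$ its *residue*. It does not depend on the local coordinate $\zeta$. Under $y=\zeta^e$, the pushforward of $\zeta^j(d\zeta/\zeta)^2$ is $e^{-1}y^{j/e}(dy/y)^2$ if $e\mid j$, and is zero otherwise.

The poles of $E\,dv^2$ are at most double and lie in $p^{-1}\{0,1,\infty\}$. So the poles of the pushforward are at most double and lie in $\{0,1,\infty\}$.

Write the residue of $R\,dv^2$ at $v$ as $\frac12(1-\vartheta(v))$. Then
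$$\vartheta(0)=0,\qquad\vartheta(1)=\tfrac58,\qquad\vartheta(\infty)=\tfrac5{72},\qquad\vartheta=1\text{ elsewhere}.$$
If $p$ has local degree $e_v$ at $v$, then $S_p\,dv^2$ has residue $\frac12(1-e_v^2)$ there. Hence $E\,dv^2$ has residue $\frac12\big(\vartheta(v)-e_v^2\vartheta(p(v))\big)$. Twice the residue of the pushforward at $y$ is therefore
$$\sum_{p(v)=y}\frac{\vartheta(v)}{e_v}-4\vartheta(y).$$
For $y=0,1,\infty$ this equals, respectively,
$$0,\qquad \tfrac12+1+1-\tfrac52=0,\qquad\tfrac5{72}+\tfrac5{24}-\tfrac{20}{72}=0 .$$
So the pushforward has at most three poles, all simple. A nonzero rational quadratic differential has at least four poles counted with multiplicity. Thus $p_*E=0$.

Taking Schwarzians in (7), and using $4z^3f'(z^4)=p'(f(z))f'(z)$, we get for $z\neq0$
$$16q(z^4)-q(z)=z^2E(f(z))f'(z)^2=16z^8f'(z^4)^2\,\frac{E(f(z))}{p'(f(z))^2}.$$
The points $f(i^jz)$, $0\le j\le3$, are the four preimages of $f(z^4)$ under $p$. Replacing $z$ by $i^jz$ and summing gives $64q(z^4)=\sum_jq(i^jz)$. Comparing coefficients proves the lemma. ∎

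**Lemma 8.** *We have*
$$\sigma_2(S_f)^2\ge\frac6{\log4}\sum_{4\nmid n}\frac{|q_n|^2}{n^4}.$$

*Proof.* The function $F=f-1$ is univalent and zero-free, with $|F(0)|=1$. Koebe's one-quarter theorem gives $s|F'/F|\le4$. Integrating along radii gives $\big|\log|F|\big|\le2\log\frac{1+|z|}{1-|z|}$, so
$$s\le4\min(|F|,|F|^{-1})^{1/2}.$$
By the change of variables $w=F(z)$,
$$\int_{\mathbb D}\Big|\frac{F'}F\Big|^4s^3dA\le16\int_{\mathbb D}\Big|\frac{F'}F\Big|^2s\,dA\le64\int_{\mathbb C}\frac{\min(|w|,|w|^{-1})^{1/2}}{|w|^2}\,dA(w)<\infty .$$
On $|z|\ge\frac12$ the function $f$ is bounded away from $0$, so $|R(f)|\le C|F|^{-2}$ there. Hence $\int|q-z^2S_f|^2s^3dA<\infty$. Dilation does not increase this integral, so
$$\sigma_2(q)=\sigma_2(z^2S_f)\le\sigma_2(S_f).$$

Now
$$\int_{\mathbb D}|q(rz)|^2s^3dA=\sum_{l\ge1}\frac{6|q_l|^2}{(l+1)(l+2)(l+3)(l+4)}\,r^{2l}.$$
Fix $n$ with $4\nmid n$. By Lemma 7, the coefficient at $l=4^jn$ tends to $6|q_n|^2/n^4$ as $j\to\infty$. Also $\sum_{j\ge0}r^{2\cdot4^jn}\sim L(r)/\log4$ as $r\to1^-$. Keeping any finite set of values of $n$ and letting $r\to1^-$ proves the lemma. ∎

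*Proof of Theorem 1(b).* We compute $q_1,\dots,q_5$. Put $x=-tz$ and $g(x)=f(z)$. Then $g'(0)=1$, and (7) reads
$$g(-ax^4)=-\frac{a\,g(x)^4}{(1-g(x))^3}. \tag{8}$$
This first gives $g=x-\frac34x^2+\cdots$, and then
$$y:=g(1-g)^{-3/4}=x+\tfrac{81}{4096}x^5+O(x^9).$$
Lagrange inversion gives
$$\log\frac gy=\sum_{n\ge1}\frac{(-1)^n}n\binom{3n/4}{n}y^n=-\tfrac34y+\tfrac3{16}y^2-\tfrac5{128}y^3+\tfrac{231}{40960}y^5+O(y^6). \tag{9}$$

Set
$$\alpha=\frac{xg'}g,\qquad\beta=\frac{xg'}{1-g},\qquad\nu=\frac{x\alpha'}\alpha .$$
The series of $\alpha$ follows from (9). Logarithmic differentiation of (8) gives $\beta=\frac43\big(\alpha(-ax^4)-\alpha(x)\big)$. The Schwarzian chain rule gives $x^2S_g-\frac12=x\nu'-\frac12\nu^2-\frac12\alpha^2$. Therefore
$$q=x\nu'-\tfrac12\nu^2+\tfrac29\alpha\beta+\tfrac3{16}\beta^2 .$$
The coefficients are as follows. The constant term is $1$ for $\alpha$ and $0$ in the other rows.

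| | $x$ | $x^2$ | $x^3$ | $x^4$ | $x^5$ |
|---|---|---|---|---|---|
| $\alpha$ | −3/4 | 3/8 | −15/128 | 81/1024 | −753/16384 |
| $\beta$ | 1 | −1/2 | 5/32 | 0 | 251/4096 |
| $\nu$ | −3/4 | 3/16 | 9/128 | 27/128 | −273/16384 |
| $\nu^2$ | 0 | 9/16 | −9/32 | −9/128 | −297/1024 |
| $\alpha\beta$ | 1 | −5/4 | 29/32 | −27/64 | 1055/4096 |
| $\beta^2$ | 0 | 1 | −1 | 9/16 | −5/32 |
| $q$ | −19/36 | 1/288 | 421/1152 | 57/64 | 13219/147456 |

The coefficient $q_n$ is $(-t)^n$ times the corresponding entry in the last row. As a check, $q_4=\frac{57}{64}t^4=\frac{76}9t=16q_1$, in agreement with Lemma 7.

Since $t^6=65536/729$, we have $t^2>4.4797$. Hence
$$|q_1|^2>1.2478,\qquad\frac{|q_3|^2}{3^4}>0.1482,\qquad\frac{|q_5|^2}{5^4}>0.0231 .$$
As $6/\log4>4.328$, Lemma 8 gives
$$\sigma_2(S_f)^2>4.328\times1.4191>6.14 .\qquad∎$$

## 5. Quasi-Fuchsian groups

*Proof of Theorem 3.* After composing with a Möbius map, we may assume that $f(\mathbb D)$ is bounded. Its boundary $\Lambda$ is a quasicircle, so it has zero area. Take $u=-\log s$ in §2. Then $k=s^{-2}$, $b=\frac12S_f$, and
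$$e^{-2u}D=\big(1-\tfrac14s^4|S_f|^2\big)s^{-2}.$$
By Koebe's theorem, $s|f'(z)|\le4\operatorname{dist}(f(z),\Lambda)$. Hence $V_\xi\to0$ at the boundary for every $\xi\notin\Lambda$, and Lemma 5(ii) applies.

For $\gamma\in\Gamma$, let $\tilde\gamma=f\gamma f^{-1}$, a Möbius map. The identity $|\tilde\gamma w-\tilde\gamma\xi|^2=|\tilde\gamma'(w)||\tilde\gamma'(\xi)||w-\xi|^2$ gives
$$V_{\tilde\gamma\xi}(\gamma z)\,|\tilde\gamma'(\xi)|=V_\xi(z).$$
In particular, $C^\pm_{\tilde\gamma\xi}=\gamma C_\xi^\pm$.

Choose Borel fundamental sets $E$ for $\Gamma$ in $\mathbb D$ and $\tilde E$ for $\tilde\Gamma$ in $\widehat{\mathbb C}\setminus\Lambda$. In Lemma 5(i), split the $\xi$-integral over the sets $\tilde\gamma\tilde E$ and change variables. This gives
$$\int_Ee^{-2u}D^\pm dA=\sum_{\gamma\in\Gamma}\int_{\tilde E}\ \sum_{z\in C_\xi^\pm\cap\gamma^{-1}E}V_\xi(z)^2\,dA(\xi)=\int_{\tilde E}\ \sum_{z\in C_\xi^\pm}V_\xi(z)^2\,dA(\xi).$$
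These integrals are finite because $X$ has finite area. By Lemma 5(ii),
$$\int_E\big(1-\tfrac14s^4|S_f|^2\big)s^{-2}dA\ge0,$$
which is the assertion. ∎

**Corollary 9.** *Let $\phi$ be a pseudo-Anosov map of a closed surface of genus $g\ge2$, with stretch factor $\lambda$, Weil–Petersson translation length $\|\phi\|_{WP}$ and mapping torus $M_\phi$. Then*
$$\operatorname{vol}(M_\phi)\le\sqrt{\pi(g-1)}\,\|\phi\|_{WP}\le2\pi(g-1)\log\lambda .$$

These constants are one third of those of Brock–Bromberg [BB] and Kojima–McShane [KM]. Rudd [R] has recently improved their constants by a scalar curvature method. We have not compared his constant with ours.

*Proof.* We repeat the argument of [S] and [BB], with Theorem 3 in place of the Kraus–Nehari bound. Let $Q(X,Y)$ be the quasi-Fuchsian manifold with conformal boundary $X\sqcup\overline Y$, and let $V_R$ be its renormalized volume. We use three published facts.

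1. For fixed $X$, the differential of $V_R$ in $Y$ is, up to sign, $\mu\mapsto\operatorname{Re}\int_YS_f\,\mu$, where $f$ uniformizes the component covering $Y$ ([KS], in the normalization of [BBB]).
2. $V_R$ differs from the convex core volume by at most a constant depending on $g$ [S].
3. The convex core volume of $Q(\phi^{-n}X,\phi^nX)$ is $2n\operatorname{vol}(M_\phi)+O(1)$ [BB, Theorem 1.1].

The pointwise hyperbolic norm of $S_f$ is $\frac14s^2|S_f|$, and $Y$ has area $4\pi(g-1)$. By Theorem 3 and fact 1, $V_R$ is $\sqrt{\pi(g-1)}$-Lipschitz in $Y$ for the Weil–Petersson metric. Fuchsian convex cores have zero volume, so facts 2 and 3 give
$$2n\operatorname{vol}(M_\phi)\le2n\sqrt{\pi(g-1)}\,d_{WP}(X,\phi X)+O(1).$$
Divide by $2n$, let $n\to\infty$, and take the infimum over $X$. This proves the first inequality. The second is Linch's estimate $\|\phi\|_{WP}\le\sqrt{4\pi(g-1)}\log\lambda$ (see [BB, §1]). ∎

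## 6. Proof of Theorem 4

By [DH, §4.5], it suffices to prove $\epsilon_0\le22/45$. Let $\epsilon>22/45$ and
$$G(z)=\epsilon\,\frac{2z^2+1}{(z^2-1)^4}.$$
Then $|G(z)|\le\epsilon(2|z|^2+1)(|z|^2-1)^{-4}$. Suppose that $G=\mathrm S_4(\psi)$ with $\psi\in\Sigma$, and put $F=S_\psi/6$. Then
$$F''=5G+6F^2,\qquad|F(z)|\le(|z|^2-1)^{-2}.$$

In particular $F=O(z^{-4})$ at infinity. The equation determines the Laurent coefficients of $F$ recursively, and they are real. On $(1,\infty)$ we thus have $F''>0$. Since $F$ and $F'$ vanish at infinity, $F>0$ there. Put
$$A=\liminf_{x\to1^+}(x-1)^2F(x)\in[0,\tfrac14].$$
The equation gives
$$\liminf_{x\to1^+}(x-1)^4F''(x)\ge\tfrac{15}{16}\epsilon+6A^2.$$
Integrating twice gives $6A\ge\frac{15}{16}\epsilon+6A^2$. Hence
$$A(1-A)\ge\frac{5\epsilon}{32}>\frac1{12}\cdot\frac{11}{12},$$
so $3A>\frac14$.

By Sturm comparison with Euler's equation, every real solution of $y''+3Fy=0$ has infinitely many zeros as $x\to1^+$. But $3F=\frac12S_\psi$, so the solutions are $(\psi')^{-1/2}(c_1+c_2\psi)$. By univalence, a nontrivial solution has at most one zero. This contradiction proves the theorem. ∎
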